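\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\rmd{{\rm d}}
\def\Hi{H_{\rm i}}
\def\rhoh{\rho_{\rm h}}
\def\A{{\cal A}}
\def\E{{\mathbb E}}

\begin{document}
\title{Collapse of strongly biased domain walls in the full field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly coupled scalar field can leave inflation with a preference for one of its degenerate vacua, and this bias has been proposed as a solution of the domain wall problem. The collapse of the biased walls has so far been inferred from simulations and approximations, and for scale-invariant fluctuations it is disputed. We derive it from the nonlinear field equation of the $Z_2$ model. The main step is to prove that any solution with much less energy per horizon than one horizon-size wall redshifts faster than a scaling network. For a white or blue spectrum and a strong but finite bias, the universe then orders in one vacuum with probability one. For $N\gg1$ e-folds of scale-invariant fluctuations, long-lived walls form if the mean field is within $\sqrt6\,N\Hi/2\pi$ of a value at which the choice of vacuum changes. None of horizon size is left today if this distance exceeds $\kappa N\Hi/2\pi$, where $\kappa=\sqrt2$ for radiation domination and $\kappa=3/2$ for matter domination.
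\end{abstract}
\maketitle

\section{Introduction}

A spontaneously broken discrete symmetry leaves domain walls between regions which have chosen different vacua \cite{zko,kib}. The network soon reaches a scaling regime with about one wall per horizon \cite{prs}, so its energy density is of order $\sigma/t$, where $\sigma$ is the tension. This falls more slowly than the background density, and the model is excluded unless the walls are very light or disappear.

They may disappear if one vacuum is more populated than the other at the outset, and inflation gives a light field just such a bias \cite{lt}. Casini and Sarkar \cite{cs} calculated it for a weakly coupled field with the potential
\begin{equation}
 \frac{\lambda}{4}\left(\phi^2-v^2\right)^2 .
\label{pot}
\end{equation}
They evolved each super-horizon patch as a homogeneous universe and found a bias of order unity when $\Hi\,\rmd n/\rmd\phi_0\lesssim1$. Here $\Hi$ is the inflationary Hubble parameter and $n(\phi_0)$ counts the half-oscillations made by a field released from $\phi_0$. They concluded that there is then no wall problem. The last step, from bias to collapse, was taken from simulations \cite{clo,lsw} and from a Gaussian approximation to the wall dynamics \cite{hin}.

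That step has since been examined more closely. For white-noise fluctuations, large simulations confirm the collapse, although not the predicted decay law \cite{bar}. For scale-invariant fluctuations, Gonzalez {\it et al.}\ \cite{gon} found the network to be long-lived even at large bias (see also Ref.~\cite{kit}). Their simulations could not decide whether it eventually disappears, and they suggested that there may be a critical bias above which it does.

We know of no derivation of the collapse from the field equation, for any spectrum. The closest rigorous result concerns the kinetic Ising model at zero temperature, which orders from a strongly biased start \cite{fss}. There a collapsed domain leaves nothing behind. A collapsing wall instead leaves its energy in the field, and the amount of this debris inside the horizon grows without limit. One must show that it cannot rebuild a network.

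Our aim is to prove the collapse for the model (\ref{pot}), with no homogeneous, thin-wall or Gaussian approximation to the dynamics. We specify the initial conditions in Section~\ref{init}. In Section~\ref{evol} we bound the redshift of an arbitrary dilute configuration, and in Section~\ref{hist} we turn this bound into a recursion for the energy in a horizon volume. Section~\ref{bias} gives the resulting criteria for collapse, first for white and blue spectra and then for the scale-invariant one. We end by comparing them with earlier work and stating what remains open.

\section{The field equation and the initial conditions}
\label{init}

We write $\chi=\phi/v$, and measure time in units of $1/(\sqrt\lambda\,v)$ and energy density in units of $\lambda v^4$. As in Ref.~\cite{cs}, the field is classical and does not affect the expansion. The background is a flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe with conformal time $\eta$ and
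\begin{equation}
 a=\eta^p,\qquad t=\frac{\eta^{p+1}}{p+1},\qquad 1\le p\le2 .
\end{equation}
Radiation domination is $p=1$ and matter domination is $p=2$. The field obeys
\begin{equation}
 \ddot\chi+3H\dot\chi-a^{-2}\nabla^2\chi+\chi^3-\chi=0 .
\label{eom}
\end{equation}
With $\chi_i=\partial_i\chi/a$, the energy density is $\rho=K+G+V$, where
\begin{equation}
 K=\tfrac12\dot\chi^2,\qquad G=\tfrac12\chi_i\chi_i,\qquad V=\tfrac14(\chi^2-1)^2 .
\end{equation}
The orthonormal components of the stress tensor are $T^{00}=\rho$, $T^{0i}=-\dot\chi\chi_i$ and $T^{ij}=\chi_i\chi_j+\delta_{ij}(K-G-V)$. None exceeds $\rho$ in modulus, and in the coordinates $(\eta,{\bf x})$
\begin{equation}
 \partial_\mu T^{\mu0}=-\frac p\eta\,(6K+2G),\qquad
 \partial_\mu T^{\mu i}=-\frac{4p}{\eta}\,T^{0i}.
\label{cons}
\end{equation}
In particular, if a region $\Omega'$ at time $\eta'$ contains the causal past of $\Omega$ at time $\eta$, then
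\begin{equation}
 \int_\Omega\rho(\eta)\,\rmd^3x\le\int_{\Omega'}\rho(\eta')\,\rmd^3x .
\label{cone}
\end{equation}

We use the standard existence theory of the cubic wave equation \cite{jor}. It rests on the energy inequality and the embedding $H^1\subset L^6$, and is unchanged by the smooth coefficients in Eq.~(\ref{eom}). Data of locally finite energy have a unique global solution, which depends only on the data in the causal past and does so continuously in the energy norm. Identities such as (\ref{cons}) extend to these solutions by approximation. Below, $C$ and $c$ are positive constants which may change from line to line, and $kQ$ is the cube $Q$ enlarged $k$ times about its center.

By a horizon volume we mean a ball of comoving radius $\eta$ about a fixed center. We denote the average over it by $\langle\cdot\rangle_{\rm h}$ and put $\rhoh=\langle\rho\rangle_{\rm h}$. Let $\Phi=\chi-\chi^3/3$ for $|\chi|\le1$, continued by the constants $\pm2/3$, and define
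\begin{equation}
 Y=\langle\Phi\rangle_{\rm h},\qquad \A=\frac{3t}{4a}\langle|\nabla\Phi|\rangle_{\rm h}.
\end{equation}
Then $3Y/2$ measures the bias. By the coarea formula, $\A/t$ is the wall area per unit volume, averaged over the level surfaces of $\chi$. A scaling network has $\A$ of order one. Since $|\rmd\Phi/\rmd\chi|\le2\sqrt V$, both $|\dot\Phi|$ and $|\nabla\Phi|/a$ are at most $\sqrt2\rho$. Hence
\begin{equation}
 \A\le\frac{t\rhoh}{\sigma},\qquad |\dot Y|\le2\sqrt2\,\rhoh,\qquad
 \langle|\Phi-Y|\rangle_{\rm h}\le C\A ,
\label{area}
\end{equation}
where $\sigma=2\sqrt2/3$ and the last bound is Poincar\'e's inequality.

The estimate we are after is
\begin{equation}
 \rhoh\le C\,a^{-11/5}.
\label{goal}
\end{equation}
It gives $\A\le Ct^{-1/10}$ for radiation domination and $\A\le Ct^{-7/15}$ for matter domination, so at late times no wall of horizon size is present. If it holds from a time $t_0$ on, then $Y$ changes thereafter by at most $Ct_0^{-1/10}$. Moreover $\langle V\rangle_{\rm h}\to0$, so $Y\to\pm2/3$ and one vacuum fills all but a vanishing fraction of the horizon volume. This is what we mean by collapse.

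The field starts at rest at a fixed time $t_{\rm i}>0$, and is coarse-grained on a cubic lattice of fixed comoving spacing. Its value at the site ${\bf x}$ is $\bar\chi+\zeta_{\bf x}$, where $\zeta$ is a statistically homogeneous Gaussian field of zero mean. Between sites it is interpolated linearly in each coordinate. Values beyond $\pm\chi_{\max}$ are replaced by $\pm\chi_{\max}$, with $\chi_{\max}>2|\bar\chi|$ fixed but otherwise arbitrary, so that the initial density is bounded. Our constants may depend on these choices and on $p$.

The initial values for which a {\em homogeneous} field tends to $+1$, or to $-1$, form two open sets which we call the basins. They make up the alternating pattern computed in Ref.~\cite{cs}. We take $\bar\chi$ to lie in a basin, at a distance $\Delta$ from its edge. All we need from the epoch of wall formation is the following.

\begin{lemma}
\label{form}
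Let $I$ be a compact interval inside a basin. For each sufficiently large $\eta_0$ there is an $\epsilon_0>0$ with this property. If $Q$ is a cube of side $\eta_0$ and all lattice values in $5Q$ are within $\epsilon_0$ of one number in $I$, then at time $\eta_0$ the means of $\rho$ and $(\chi\mp1)^2$ over $Q$ are at most $a^{-11/5}$, where $\pm1$ is the vacuum of that basin.
\end{lemma}

Indeed, by compactness all homogeneous solutions starting in $I$ are trapped near the vacuum after a common time. There $\tilde\rho=\rho+\frac32H(\chi\mp1)\dot\chi$ satisfies $\rmd\tilde\rho/\rmd t=-3H\tilde\rho\,[1+O(\sqrt\rho+1/t)]$. Thus $\rho$ and $(\chi\mp1)^2$ are $O(a^{-5/2})$ uniformly on $I$. Continuous dependence on the data up to the fixed time $\eta_0$ now gives the lemma.

\section{The evolution of a dilute field}
\label{evol}

In this Section the field lives in a periodic box, and $\langle\cdot\rangle$ is the average over the box. No randomness is assumed.

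\begin{theorem}
\label{red}
Fix $\Lambda\ge2$, $0<\theta<1$ and $d=2$ or $3$. Put $q_2=38/17$ and $q_3=1$. Consider any finite-energy solution of Eq.~(\ref{eom}) in a periodic box of comoving side $6\Lambda\eta_*$, with $\langle\rho\rangle\le t_*^{\,d-3-\theta}$ at the time $\eta_*$, where $t_*=t(\eta_*)$. Then
\begin{equation}
 \langle\rho\rangle(\Lambda\eta_*)\le\left[\Lambda^{-pq_d}+o(1)\right]\langle\rho\rangle(\eta_*),
\end{equation}
where $o(1)\to0$ as $\eta_*\to\infty$, uniformly over all such solutions.
\end{theorem}

Thus a field well below the scaling density $1/t$ redshifts essentially as $a^{-38/17}$ or faster. This threshold has the best possible power of $t$, since a flat wall across the box has density of order $1/t_*$ and redshifts only as $1/a$.

To begin the proof, Eq.~(\ref{cons}) gives
\begin{equation}
 \frac{\rmd}{\rmd\eta}\left(\eta^{pq_d}\langle\rho\rangle\right)
 =-p\,\eta^{pq_d-1}\langle6K+2G-q_d\rho\rangle .
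\end{equation}
Define $D=V-K$ for $d=2$ and $D=V-K-G$ for $d=3$. In the two cases respectively,
\begin{equation}
 17(6K+2G-q_2\rho)=-56D-4\left(G-2K-\tfrac92V\right),\qquad 6K+2G-q_3\rho\ge-D .
\end{equation}
Since $\langle\rho\rangle$ never increases, the theorem follows from the two inequalities
\begin{align}
 \int\omega\,\langle D\rangle\,\rmd\eta&\le o(1)\int\omega\,\langle\rho\rangle\,\rmd\eta,
\label{vir1}\\
 \int\omega\,\langle G-2K-\tfrac92V\rangle\,\rmd\eta&\le o(1)\int\omega\,\langle\rho\rangle\,\rmd\eta,
\label{vir2}
\end{align}
where $\omega=(\eta/\eta_*)^{pq_d-1}$ and the integrals run from $\eta_*$ to $\Lambda\eta_*$.

For one small isolated object, (\ref{vir1}) is a consequence of the virial theorem (see Ref.~\cite{ap} for its FLRW form). Here the energy may be arranged in any way. We shall use the fact that a conserved tensor of rank $k$ must be spread over at least $k$ dimensions, a principle known in geometric measure theory \cite{ar}. Related martingale arguments appear in Ref.~\cite{asw}, and concentrating tensors are studied in Ref.~\cite{gr}. We prove the quantitative version that we need.

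\subsection{Tension spreads the energy}

Rescale $(\eta,{\bf x})$ by the side of the box. Multiply $T^{\mu\nu}$ and $D$ by $\omega$, set them to zero outside the time interval, and regard them as functions on the unit four-torus. Normalize them by a common factor so that $e=T^{00}$ has integral one, and write $e(Q)=\int_Qe$. By Eq.~(\ref{cons}), $\langle\rho\rangle$ changes by at most a factor $\Lambda^{6p}$ during the interval. The divergence $F^\nu=\partial_\mu T^{\mu\nu}$, including the delta functions at the two ends, is therefore a measure with total mass bounded by a constant depending only on $\Lambda$.

Fix a small $\delta>0$, then a large integer $M>1/\delta$. Divide the torus into nested cubes of side $M^{-k}$, where $k=0,1,2,\dots$ is the generation. For a cube with $e(Q)>0$ let $P_Q$ be the symmetric matrix $\int_QT/e(Q)$, so that $P_Q^{00}=1$. Call $Q$ {\em tense} if $\int_QD>\delta\,e(Q)$.

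In a tense cube, the spatial part of $P_Q$ has $d$ eigenvalues below $-\delta$. For $d=3$ this is because $T^{11}\le K+G-V=-D$ for every choice of axes. For $d=2$ we have $T^{11}+T^{22}\le2(K-V)=-2D$ for every choice of axes, so the two largest eigenvalues add up to less than $-2\delta$, and the middle one is below $-\delta$.

Let $U$ be spanned by these $d$ eigenvectors and the time axis. For $y=(y_0,{\bf y})\in U$ put $\tilde y=(y_0,-{\bf y})$. The mixed terms cancel in
\begin{equation}
 \tilde y\cdot P_Qy=y_0^2-P_Q^{ij}y_iy_j\ge\delta|y|^2 .
\end{equation}
Hence $P_QU$ has dimension $d+1$, and each $\xi\in P_QU$ equals $P_Qy$ for some $y$ with $|y|\le|\xi|/\delta$.

Let $Q$ have side $r$ and let $Q'\subset Q$ belong to the next generation. Call the step from $Q$ to $Q'$ {\em regular} if
\begin{equation}
\begin{gathered}
 \sum_{Q''}e(Q'')\,|P_{Q''}-P_Q|\le M^{-5}e(Q),\qquad r\,|F|(Q)\le M^{-5}e(Q),\\
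 {\rm dist}(Q',\partial Q)\ge2\delta r ,
\end{gathered}
\label{reg}
\end{equation}
where $Q''$ runs over the subcubes of $Q$ of side $rM^{-6}$. We claim that for a regular step from a tense cube
\begin{equation}
 e(Q')\le M^{-(d+1-\theta/4)}\,e(Q).
\label{step}
\end{equation}

To see this, take a smooth function $0\le f\le1$, equal to one on $Q'$ and supported in $2Q'$, with $|\partial f|\le CM/r$ and $|\partial^2f|\le CM^2/r^2$. Let $\xi=P_Qy\in P_QU$ have length at most $\delta r$. Then
\begin{equation}
 \int e\,\xi\cdot\partial f=y_\nu\int(eP_Q-T)^{\mu\nu}\partial_\mu f-y_\nu\int f\,\rmd F^\nu .
\end{equation}
In the first term on the right, replace $\partial f$ on each $Q''$ by its value at the center. This changes $\partial f$ by at most $CM^{-4}/r$, and the resulting sum is controlled by the first condition (\ref{reg}). The last term is controlled by the second condition. Altogether
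\begin{equation}
 \left|\int e\,\xi\cdot\partial f\right|\le C\delta^{-1}M^{-4}e(Q).
\end{equation}
The same holds for the translates of $f$ by $\tau\xi$, $0\le\tau\le1$, which are supported in $Q$ by the third condition. Translating $f$ by $\xi$ therefore changes $\int ef$ by at most this amount.

Now average over all $\xi$ in the ball of radius $\delta r$ in $P_QU$. At any point the average of the translates of $f$ is at most $C(\delta M)^{-d-1}$. Thus
\begin{equation}
 e(Q')\le\int ef\le C\delta^{-4}M^{-d-1}e(Q),
\end{equation}
with $C$ an absolute constant. This gives (\ref{step}) when $M$ is large enough.

\subsection{The sum over scales}

Give the whole grid a uniformly random translation. Independently, pick a point with probability density $e$, and let $Q_k$ be the cube of generation $k$ which contains it. Let $k_*$ be the last generation whose physical side at time $\eta_*$ is at least $\delta^{-2}$. For fixed $\delta$ and $M$, the number $M^{k_*}$ is of order $t_*$.

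Most steps along this chain are regular. For a given grid, $P_{Q_k}$ is the conditional expectation of the bounded matrix $T/e$. Its increments are orthogonal, so $\sum_k\E|P_{Q_{k+6}}-P_{Q_k}|^2\le C$. By Chebyshev's inequality the first condition (\ref{reg}) fails at most $CM^{10}$ times on average. The second fails at step $k$ with probability at most $CM^{5-k}$. The third fails with probability at most $24\delta$, because the position of the point relative to $Q_k$ is uniform. For large $\eta_*$ the mean number of irregular steps among the first $k_*$ is thus below $25\delta k_*$. The number exceeds $\theta k_*/16$ with probability at most $400\delta/\theta$.

If it does not exceed $\theta k_*/16$, and $Q_0,\dots,Q_{k_*-1}$ are all tense, then (\ref{step}) gives
\begin{equation}
 e(Q_{k_*})\le M^{-(d+1-\theta/4)(1-\theta/16)k_*}\le M^{-(d+1-\theta/2)k_*}.
\label{small}
\end{equation}

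Follow every chain of nested cubes until it meets a cube which is not tense, or reaches generation $k_*$. The cubes at which we stop partition the torus. Those which are not tense contribute at most $\delta$ to $\int D$. Among the rest, those which violate (\ref{small}) contribute on average at most $400\delta/\theta$, since $D\le e$. Those which meet an end of the time interval contribute $O(M^{-k_*})$.

Consider any remaining cube $Q$, and return to physical units and unnormalized densities. Its side lies between $\delta^{-2}$ and $\Lambda^pM\delta^{-2}$, and $a$ and $\omega$ are constant across it up to factors $1+o(1)$. By (\ref{small}) and the hypothesis of the theorem, the integral of $\rho$ over its physical four-volume is
\begin{equation}
 \int_Q\rho\le C\,t_*^4\;t_*^{\,d-3-\theta}\;t_*^{-(d+1-\theta/2)}=C\,t_*^{-\theta/2}\to0 .
\end{equation}
By the Poincar\'e-Sobolev inequality in four dimensions, $\chi$ is close to a constant in $L^4(Q)$. Since $\int_QV\to0$, the constant can be taken to be $\pm1$. Put $\psi=\chi\mp1$. Sobolev's inequality then gives $\int_Q(|\psi|^3+\psi^4)=o(1)\|\psi\|^2_{H^1}$. As $V=\psi^2+O(|\psi|^3+\psi^4)$, it follows that
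\begin{equation}
 \|\psi\|_{H^1}^2\le3\int_Q\rho,\qquad \int_Q|\psi V'-2V|=o(1)\int_Q\rho .
\end{equation}

Let $0\le g\le1$ vanish on $\partial Q$ and equal one outside a boundary layer of relative width $\delta$, with physical gradient $O(\delta)$. Multiplying Eq.~(\ref{eom}) by $g\psi$ and integrating by parts,
\begin{equation}
 \int_Qg\,(\psi V'+2G-2K)=\int_Q\psi\,(\dot g\dot\chi-g_i\chi_i).
\end{equation}
Hence $\int_QgD\le\int_Qg(V-K)\le[C\delta+o(1)]\int_Q\rho$, with $C$ absolute. The boundary layers of all these cubes hold on average a fraction at most $8\delta$ of the energy.

Adding the contributions and averaging over the grid, we obtain $\int D\le C\delta/\theta+o(1)$ in the normalization $\int e=1$. As $\delta$ is arbitrary, this proves (\ref{vir1}).

\subsection{The gradient energy}

Define the short-wavelength part of the field by $\chi_>=\chi-(1-a^{-2}\nabla^2)^{-1}\chi$. In Fourier space this multiplies $\chi$ by $k^2/(a^2+k^2)$. It follows that
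\begin{equation}
\begin{gathered}
 \langle\chi_>^2\rangle\le\tfrac12\langle G\rangle,\qquad
 \langle\chi_>a^{-2}\nabla^2\chi\rangle=\langle\chi\chi_>-2G\rangle,\\
 \langle\dot\chi\,\partial_t\chi_>\rangle\le2\langle K\rangle+O(H\langle\rho\rangle).
\end{gathered}
\end{equation}
The field equation therefore gives
\begin{equation}
 \frac{\rmd}{\rmd t}\langle\dot\chi\chi_>\rangle\le\langle2K-2G\rangle
 +\langle(2\chi-\chi^3)\chi_>\rangle+O(H\langle\rho\rangle).
\label{mult}
\end{equation}

In physical distance the smoothing kernel is ${\cal K}({\bf z})=\exp(-|{\bf z}|)/4\pi|{\bf z}|$, for which $\int{\cal K}=\int|z_1|{\cal K}=1$. Write $\chi'$ for the field displaced by ${\bf z}$, and $w^2=\chi^2+\chi\chi'+\chi'^2$ with $w\ge0$. Symmetrizing in $\chi$ and $\chi'$,
\begin{equation}
 \langle(2\chi-\chi^3)\chi_>\rangle
 =\frac12\int{\cal K}\,\left\langle(\chi-\chi')^2(2-w^2)\right\rangle\rmd^3z .
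\end{equation}
Now $|\chi-\chi'|\le2w$, and $3-w^2-2w(2-w^2)=(w-1)^2(2w+3)\ge0$. Hence
\begin{equation}
 (\chi-\chi')^2(2-w^2)\le|\chi-\chi'|\,|3-w^2|=\left|(3\chi-\chi^3)-(3\chi'-\chi'^3)\right| .
\end{equation}
The physical gradient of $3\chi-\chi^3$ has modulus $6\sqrt{2VG}$. Integrating it along the displacement and using $\int|z_1|{\cal K}=1$,
\begin{equation}
 \langle(2\chi-\chi^3)\chi_>\rangle\le3\langle\sqrt{2VG}\rangle\le\langle G+\tfrac92V\rangle .
\end{equation}
Insert this in (\ref{mult}) and integrate against $\omega\,\rmd\eta$. Since $|\langle\dot\chi\chi_>\rangle|\le\langle\rho\rangle$, an integration by parts shows that the total derivative contributes only a relative amount $O(1/t_*)$, as does the last term. This proves (\ref{vir2}), and with it Theorem~\ref{red}.

\section{History of the energy in a horizon volume}
\label{hist}

Random initial data contain rare regions of every size in which the hypothesis of Theorem~\ref{red} fails. We therefore keep track of the energy in excess of (\ref{goal}).

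Fix $0<\theta\le1/100$, then an integer $\Lambda$ with $\Lambda^\theta\ge10^3$, and then a large $\eta_0$ which is a power of $\Lambda$. Put $\eta_k=\Lambda^k\eta_0$ and tile space with nested cubes of side $\eta_k$, which we call level $k$. For such a cube let $u(Q)$ be the mean of $\rho$ over $Q$ at time $\eta_k$. Its {\em excess} is
\begin{equation}
 z(Q)=\max\{u(Q)-b_k,\,0\},\qquad b_k=a(\eta_k)^{-11/5}.
\end{equation}
By (\ref{cone}), $z\le u\le C_0$, where $C_0$ does not depend on $\Lambda$ or $\eta_0$. For a cube $Q$ of level $k+1$, let $\bar u$ and $\bar z$ be the averages of $u$ and $z$ over the cubes of level $k$ in $3Q$.

\begin{lemma}
\label{rec}
If $\eta_0$ is large enough, then for every solution and every cube $Q$ of level $k+1$:
(a) $z(Q)=0$ if $\bar z\le b_k$;
(b) $z(Q)\le\Lambda^\theta\bar z$ in all cases;
(c) $z(Q)\le\Lambda^{\theta-p}\bar z$ if $\bar z\le\eta_k^{-\theta}$.
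\end{lemma}

To prove this, reflect the data in $3Q$ at time $\eta_k$ evenly across the faces. This gives periodic data with period $6\Lambda\eta_k$ and mean density $\bar u$. By causality the periodic solution agrees with the true one in $Q$ at time $\eta_{k+1}$. The box has $216$ times the volume of $Q$, so $u(Q)\le216\bar u$. Theorem~\ref{red}, used with $\theta/4$ in place of $\theta$, also gives
\begin{equation}
 u(Q)\le432\Lambda^{-38p/17}\bar u\quad{\rm if}\ \bar u\le2b_k,\qquad
 u(Q)\le432\Lambda^{-p}\bar u\quad{\rm if}\ \bar u\le2\eta_k^{-\theta},
\end{equation}
because $b_k\le t_k^{-11/10}$ and $\eta_k\ge t_k^{1/3}$. Now $\bar u\le b_k+\bar z$. If $\bar z\le b_k$, the first bound gives $u(Q)\le b_{k+1}$, since $38/17-11/5>\theta$. Otherwise $\bar u\le2\bar z$, and (b) and (c) follow.

We shall iterate the lemma backwards from a given cube $Q$. The cubes of lower level which enter all lie in $5Q$. Let $S_k$ be the sum of their excesses at level $k$. Each cube of level $k$ enters at most $27$ of the averages $\bar z$, with weight $1/(27\Lambda^3)$ in each. Therefore
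\begin{equation}
 S_{k+1}\le\Lambda^{\theta-3}S_k\quad\text{always},\qquad
 S_{k+1}\le\Lambda^{\theta-3-p}S_k\quad{\rm if}\ S_k\le\eta_k^{-\theta}.
\label{sum}
\end{equation}
For intermediate times $\eta_k\le\eta\le\eta_{k+1}$, the inequality (\ref{cone}) gives
\begin{equation}
 \rhoh\le C\left(a^{-11/5}+\sum z(Q)\right),
\label{inter}
\end{equation}
where the sum is over the boundedly many cubes of level $k$ within a distance $2\eta$ of the center. This constant depends on $\Lambda$ but not on $\eta_0$. Hence, for large $\eta_0$, a horizon volume which meets no excess keeps the vacuum it had at $\eta_0$, by (\ref{area}).

\section{Bias and the fate of the walls}
\label{bias}

\subsection{White and blue spectra}

Suppose that for some $\gamma>0$
\begin{equation}
 |\E\,\zeta_{\bf x}\zeta_{\bf y}|\le\Sigma^2\,(1+|{\bf x}-{\bf y}|)^{-\gamma}.
\label{blue}
\end{equation}
This covers white noise and any blue power-law spectrum, however small the tilt. A small $\Sigma$ means a strong bias. For inflationary fluctuations of a given tilt, $\Sigma$ is proportional to $\Hi/v=\lambda^{1/4}\beta$, in the notation of Ref.~\cite{cs}. At fixed $\beta$ and $\bar\chi$, a small $\Sigma$ therefore means weak coupling.

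\begin{theorem}
\label{coll}
For each $\gamma>0$ and each $\bar\chi$ in a basin there are positive constants $\Sigma_0$, $C$ and $\epsilon$ such that the following holds in infinite space whenever $\Sigma\le\Sigma_0$. For a given horizon volume and all $t\ge t_{\rm i}$,
\begin{equation}
 {\rm Prob}\left(\rhoh>Ca^{-11/5}\right)\le C\exp(-t^\epsilon).
\label{prob}
\end{equation}
With probability one, (\ref{goal}) holds at all sufficiently late times, $\A\to0$, and the fraction of the horizon volume in the vacuum selected by $\bar\chi$ tends to one.
\end{theorem}

Walls do form under these conditions. For white noise of any nonzero amplitude, all values in a cube of any given size lie near $-\bar\chi$ with positive probability. Domains of the other vacuum thus occur on every scale.

For the proof take $\theta=1/100$ and $I=\{\bar\chi\}$, and call a cube {\em bad} if $z>0$. Put
\begin{equation}
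 R_j=\eta_0^{10^j},\qquad \alpha=\min\{\gamma/2,1/4\},\qquad J_j=\lceil R_{j-1}^\alpha\rceil .
\end{equation}
We first show that if a cube $Q$ of side $R_j$ is bad, then $5Q$ contains $J_j$ bad cubes of side $R=R_{j-1}$ whose centers are at least $20R$ apart in the maximum norm.

Suppose it does not. Then all its bad cubes of side $R$ lie within $20R$ of fewer than $J_j$ points, so the sum $S$ at that level is at most $CR^{1/4}$. Write the later times as $\eta_k=R^x$. The first inequality (\ref{sum}) gives $S_k\le CR^{1/4-2.99(x-1)}$. For $x\ge1.1$ and $\eta_0$ large this is below $\eta_k^{-\theta}$, so from then on the second inequality applies. One level below $Q$, where $\eta_k=R^{10}/\Lambda$, we obtain
\begin{equation}
 S_k\le CR^{-26.66-8.9p}<R^{-22p}\le b_k ,
\end{equation}
since $p\le2$. By Lemma~\ref{rec}(a) the cube $Q$ is not bad, which is a contradiction.

A bad cube of side $R_j$ is thus the root of a tree of bad cubes, with $W_j=J_1\cdots J_j$ of them at the bottom ($W_0=1$). By Lemma~\ref{form}, each bottom cube $Q$ has a site in $5Q$ with $|\zeta|>\epsilon_0$. Call these sites the leaves. We now count trees, as is done in percolation theory \cite{rath}. There are $W_j/W_{i-1}$ cubes of side $R_{i-1}$ in the tree, and each has at most $(5R_i)^3$ positions given its parent. The logarithm of the number of trees, including the choice of leaves and of the sign of $\zeta$ at each, is at most
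\begin{equation}
 W_j\left[C+\sum_{i\ge1}\frac{3\ln(5R_i)}{W_{i-1}}\right]\le C_1W_j .
\end{equation}

The leaves descended from a cube of side $R$ lie within $3R$ of its center. Consider the leaves whose smallest common ancestor with a given leaf has side $R_i$. They are further than $R_{i-1}$ from it, and there are at most $W_i\le2^iR_{i-1}^{10\alpha/9}$ of them. By (\ref{blue}), any signed sum of $\zeta$ over the leaves has variance at most
\begin{equation}
 \Sigma^2W_j\left[1+\sum_{i\ge1}2^iR_{i-1}^{-4\gamma/9}\right]\le C_2\Sigma^2W_j .
\end{equation}
Here $C_1$ and $C_2$ do not depend on $j$ or $\Sigma$. If the root is bad, one of these sums exceeds $\epsilon_0W_j$. The Gaussian tail bound gives
\begin{equation}
 {\rm Prob}(\text{a given cube of side $R_j$ is bad})\le\exp(-AW_j),\qquad
 A=\frac{\epsilon_0^2}{2C_2\Sigma^2}-C_1 .
\end{equation}

If there is no bad cube of side $R_j$ within $10R_{j+1}$ of the center of the horizon volume, then Lemma~\ref{rec}(a) and (\ref{inter}) give (\ref{goal}) throughout $R_j\le\eta\le R_{j+1}$. The probability of the contrary is at most $CR_{j+1}^3\exp(-AW_j)$. Since $W_j\ge R_{j+1}^{\alpha/100}$ for $j\ge1$, this proves (\ref{prob}) for small $\Sigma$. These probabilities are summable, so by the Borel-Cantelli lemma (\ref{goal}) eventually holds forever, and $Y\to\pm2/3$.

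It remains to identify the sign. The limit of $Y$ does not depend on the center of the ball. A homogeneous Gaussian field whose covariance tends to zero is ergodic, so the limit is the same in almost every realization. As $\Sigma\to0$ the sum of the above probabilities tends to zero. With positive probability, therefore, Lemma~\ref{form} applies throughout the horizon volume at $\eta_0$, and (\ref{goal}) holds at all later times. The limit is then the vacuum selected by $\bar\chi$. This completes the proof.

The same proof covers initial values $\pm1$ chosen independently at each site, if the probability $q$ of the value $-1$ is small enough. The Gaussian tail bound is simply replaced by $q^{W_j}$.

\subsection{The scale-invariant spectrum}

We now take the spectrum of Ref.~\cite{cs}. Let $L=\exp N$ be the present comoving horizon, so that today $\eta=L$, and let
\begin{equation}
 \E\,\zeta_{\bf x}\zeta_{\bf y}=s^2\left[\ln_+\frac{L}{1+|{\bf x}-{\bf y}|}+O(1)\right],
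 \qquad s=\frac{\Hi}{2\pi v},
\label{flat}
\end{equation}
where $\ln_+=\max\{\ln,0\}$ and the $O(1)$ term is bounded uniformly in $N$. We let $N\to\infty$ with $\bar\chi$ and $\Gamma=Ns$ fixed. At fixed $\beta$ this is the weak coupling limit $\lambda\propto N^{-4}$.

\begin{theorem}
\label{inv}
Put $\kappa=(p+1)/\sqrt{2p}$, and let $\eta_0$ be a sufficiently large constant.

(i) If $\Delta>\sqrt6\,\Gamma$, then with probability tending to one, (\ref{goal}) holds in every horizon volume of the observable universe for $\eta_0\le\eta\le L$.

(ii) If $\Delta<\sqrt6\,\Gamma$, and the opposite basin begins at the nearest edge, then there is a $\nu>0$ such that, with probability tending to one, each of the two vacua dominates some horizon volume of the observable universe throughout $\eta_0\le\eta\le L^\nu$.

(iii) For every $\epsilon>0$ and all large $N$, the present horizon volume satisfies
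\begin{equation}
 \E\,\A\le\frac{t\,\E\rhoh}{\sigma}\le
 L^\epsilon\left[L^{1-6p/5}+L^{-\sqrt{2p}\,(\Delta/\Gamma-\kappa)}\right].
\label{today}
\end{equation}
If $\Delta>\kappa\Gamma$, the probability that a wall of horizon size is left today thus tends to zero.
\end{theorem}

We use one result on Gaussian fields \cite[Theorem 1.2]{drz}. A centered Gaussian field on a three-dimensional lattice cube of side $L$, with covariance $\ln L-\ln_+|{\bf x}-{\bf y}|+O(1)$, has maximum $[\sqrt6+o(1)]\ln L$ in probability. The extreme values of $\zeta$ over any cube of side comparable to $L$ therefore tend to $\pm\sqrt6\,\Gamma$.

Differences between neighboring sites have variance $O(N^{-2})$. Except on an event of probability $\exp(-cN^2)$, they are smaller than any chosen constant everywhere within a distance $20L$. We discard this event, which is harmless because $\rhoh$ is bounded. By Lemma~\ref{form}, a cube of level zero then has no excess if the initial value at one chosen site in it lies in $I$.

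Part (i) follows at once. All initial values lie in one compact interval inside the basin, so by Lemma~\ref{rec}(a) there is no excess at any level.

For (ii), choose $\chi_*$ in the opposite basin with $|\chi_*-\bar\chi|<\sqrt6\,\Gamma$ and $|\chi_*|<\chi_{\max}$. The field passes between its extremes in small steps, so there are sites where it is as close as we please to $\bar\chi$ and to $\chi_*$. Differences over distances up to $10L^\nu$ have variance at most $s^2[2\nu N+O(1)]$. A union bound over the $O(L^6)$ pairs of sites shows that they are all below $6\sqrt\nu\,\Gamma$, with probability tending to one. For small $\nu$, each of the two sites thus has a neighborhood of radius $10L^\nu$ whose values lie in a compact interval of a single basin. Its horizon volume meets no excess before $\eta=L^\nu$, and keeps its vacuum.

For (iii), take $I=[\bar\chi-\Delta',\bar\chi+\Delta']$ with $\Delta'$ slightly below $\Delta$. Choose a large integer $J$, and then $\theta$ with $\theta J$ small. Call the chosen site of a level-zero cube {\em marked} if $|\zeta|>\Delta'$ there. Call a cube $Q$ of level $k+1$ {\em dense} if $\bar z>\eta_k^{-\theta}$, and write its side as $r=\exp l$, with $l\le N$.

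If $Q$ is dense, the first inequality (\ref{sum}) shows that $5Q$ contains at least $cr^{3-2\theta}$ marked sites. A ball of radius $r^{1-\theta}$ contains only $O(r^{3-3\theta})$ sites. For large $r$ there are then at least $(cr^{3-2\theta}/2)^J$ ordered sets of $J$ marked sites with mutual distances above $r^{1-\theta}$, out of at most $(Cr^3)^J$ candidates. By (\ref{flat}), a signed average of $\zeta$ over a set with these separations has variance at most $s^2B$ for large $N$, where
\begin{equation}
 B=N-l+(\theta+2/J)N .
\end{equation}
All $J$ sites are therefore marked with probability at most $2^J\exp(-y^2/2B)$, where $y=\Delta'/s=N\Delta'/\Gamma$. Markov's inequality gives
\begin{equation}
 {\rm Prob}(Q\ \text{is dense})\le C\exp\left(2\theta JN-\frac{y^2}{2B}\right).
\label{dense}
\end{equation}
For bounded $r$ the same estimate follows from the probability that a single site is marked.

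By Lemma~\ref{rec}(c), $\E z(Q)\le\Lambda^{\theta-p}\,\E\bar z+C_0\,{\rm Prob}(Q\ \text{is dense})$. Iterating up to the last level below $L$,
\begin{equation}
 \E z\le C\sum_l\exp\left[(2J+1)\theta N-p(N-l)-\frac{y^2}{2B}\right],
\end{equation}
where the sum has $O(N)$ terms, one for each level. Since $pB+y^2/2B\ge\sqrt{2p}\,y$, each exponent is at most
\begin{equation}
 -\sqrt{2p}\,y+\left[(2J+1+p)\theta+2p/J\right]N .
\end{equation}
With $\Delta'$, $J$ and $\theta$ chosen suitably in this order, $\E z\le L^{-\sqrt{2p}\,\Delta/\Gamma+\epsilon/2}$ for large $N$. Inserting this in (\ref{inter}) and using $t\propto L^{p+1}$ proves (\ref{today}).

\section{Discussion}

We have derived the collapse of biased domain walls from the field equation. Below the scaling density the field cannot sustain a net tension in two directions, because this would spread its energy so thinly that it became a free wave. The energy then redshifts faster than $1/t$, whatever waves, oscillons or small walls carry it. For any white or blue spectrum, Theorem~\ref{coll} shows that there is a finite bias above which the network collapses. A threshold of this kind was suggested for inflationary fluctuations in Ref.~\cite{gon}.

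For the scale-invariant spectrum, the parameter of Ref.~\cite{cs} enters our criteria multiplied by the number of e-folds, as $\Xi=N\Hi\,\rmd n/\rmd\phi_0$. To illustrate this, adopt the approximation made there for radiation domination: the basins alternate with equal widths $(\rmd n/\rmd\phi_0)^{-1}$, and the mean field is spread evenly across each. Theorem~\ref{inv} then gives, for large $N$ and as long as the right-hand sides are positive,
\begin{align}
 {\rm Prob}(\text{no long-lived walls form})&=1-\frac{\sqrt6}{\pi}\,\Xi ,\\
 {\rm Prob}(\text{no horizon-size wall today})&\ge1-\frac{\sqrt2}{\pi}\,\Xi .
\end{align}
At $\Xi=\pi/\sqrt6$, for example, long-lived walls are almost certain to form, yet those of horizon size have gone by today with probability at least $0.42$. They survive for a time which is a power of $L$, although the initial bias differs from unity by an amount exponentially small in $N$. This confirms the longevity seen in Ref.~\cite{gon}, and shows that it is compatible with the eventual disappearance argued for in Ref.~\cite{cs}.

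Our results have definite limits. We have not evaluated $\Sigma_0$, and we say nothing about the percent-level biases simulated in Ref.~\cite{bar}. Theorem~\ref{inv} is asymptotic in $N$, and we do not claim that $\kappa$ is optimal, so the final fate of the walls for $\Delta<\kappa\Gamma$ remains open. We have kept $p$ constant. We have also kept $\bar\chi$ fixed while making the fluctuations small, which leaves out displacements so large that resonance fragments the whole field before it chooses a vacuum (see Ref.~\cite{gns} for the analogous problem with strings). Finally, (\ref{goal}) is only an upper bound. It removes the wall network, but the abundance of the remaining oscillations and debris must be checked separately in any specific model.

\begin{thebibliography}{99}
\bibitem{zko} Ya.~B.~Zel'dovich, I.~Yu.~Kobzarev and L.~B.~Okun, Sov. Phys. JETP {\bf 40}, 1 (1975).
\bibitem{kib} T.~W.~B.~Kibble, J. Phys. A {\bf 9}, 1387 (1976).
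\bibitem{prs} W.~H.~Press, B.~S.~Ryden and D.~N.~Spergel, Astrophys. J. {\bf 347}, 590 (1989).
\bibitem{lt} Z.~Lalak and S.~Thomas, Phys. Lett. B {\bf 306}, 10 (1993).
\bibitem{cs} H.~Casini and S.~Sarkar, {\it No cosmological domain wall problem for weakly coupled fields}, arXiv:hep-ph/0106272.
\bibitem{clo} D.~Coulson, Z.~Lalak and B.~A.~Ovrut, Phys. Rev. D {\bf 53}, 4237 (1996).
\bibitem{lsw} S.~E.~Larsson, S.~Sarkar and P.~L.~White, Phys. Rev. D {\bf 55}, 5129 (1997).
\bibitem{hin} M.~Hindmarsh, Phys. Rev. Lett. {\bf 77}, 4495 (1996).
\bibitem{bar} D.~Barbini, A.~Notari, O.~Pujol\`as, F.~Rompineve and F.~Torrent\'{\i}, arXiv:2607.18107.
\bibitem{gon} D.~Gonzalez, N.~Kitajima, F.~Takahashi and W.~Yin, arXiv:2211.06849.
\bibitem{kit} N.~Kitajima, J.~Lee, F.~Takahashi and W.~Yin, arXiv:2311.14590.
\bibitem{fss} L.~R.~Fontes, R.~H.~Schonmann and V.~Sidoravicius, Commun. Math. Phys. {\bf 228}, 495 (2002).
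\bibitem{jor} K.~J\"orgens, Math. Z. {\bf 77}, 295 (1961); I.~E.~Segal, Ann. Math. {\bf 78}, 339 (1963).
\bibitem{ap} P.~P.~Avelino and S.~R.~Pinto, arXiv:2612.04127.
\bibitem{ar} A.~Arroyo-Rabasa, arXiv:1812.07629; A.~Arroyo-Rabasa, G.~De~Philippis, J.~Hirsch and F.~Rindler, Geom. Funct. Anal. {\bf 29}, 639 (2019).
\bibitem{asw} R.~Ayoush, D.~Stolyarov and M.~Wojciechowski, Rev. Mat. Iberoam. {\bf 37}, 1225 (2021); arXiv:2307.11381.
\bibitem{gr} L.~Gennaioli and F.~Rindler, arXiv:2608.20899.
\bibitem{rath} B.~R\'ath, Electron. Commun. Probab. {\bf 20}, no.~3 (2015).
\bibitem{drz} J.~Ding, R.~Roy and O.~Zeitouni, Ann. Probab. {\bf 45}, 3886 (2017), arXiv:1503.04588.
\bibitem{gns} M.~Gorghetto, R.~Natale and G.~Servant, arXiv:2612.02582.
\end{thebibliography}
\end{document}
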